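\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{asump}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eff}{\mathrm{eff}}

\title{A rank-one proof of the double-negative property\\ of plasmonic particles in chiral media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our aim is to give a short proof of a theorem of Ammari, Wu, and Yu: near a resonance, a dilute suspension of plasmonic particles in a chiral background has negative effective permittivity and negative effective permeability. We take the flux densities as unknowns. A chiral medium is then described by a symmetric $2\times2$ matrix whose diagonal carries the reciprocals of the permittivity and the permeability. A resonance changes the inverse of this matrix by a term of rank one, and the theorem reduces to the sign of a single affine function. The argument also gives the exact range of the detuning parameter for which both effective parameters are negative.
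\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020).} 35Q61, 35C20, 78A48.

\smallskip
\noindent\textbf{Keywords.} Chiral media, plasmonic resonance, polarization tensor, effective parameters, double-negative metamaterials.

\section{Introduction}

A material with negative permittivity and negative permeability refracts light negatively \cite{veselago}, and a slab of it can resolve details smaller than the wavelength \cite{pendry2000}. Metals supply a negative permittivity at optical frequencies, but a negative permeability is much harder to obtain.

Chirality offers a way around this difficulty, since it couples the electric and magnetic responses. Tretyakov et al.\ \cite{nihility} showed that a strongly chiral medium supports a backward wave, and Pendry \cite{pendry2004} proposed to reach this regime by adding resonant electric dipoles to a chiral host. Mixing formulas for dipoles and helices are studied in \cite{TSJ}, and those for metal spheres in a chiral host in \cite{paul}.

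A mathematical theory for plasmonic particles of general shape was developed by Ammari, Wu, and Yu \cite{AWY}. They obtain a homogenized equation from Foldy's point interaction approximation \cite{foldy}. Their main result \cite[Theorem 2]{AWY} is that the permittivity and the permeability of this equation are both negative for a suitable detuning from resonance. Their route passes through matched asymptotic expansions, a coupled boundary integral system, four separate singular expansions, a compatibility identity, and a nonlinear system for the effective parameters. Several of these computations are described there as tedious and are omitted.

In this paper, we avoid those computations by expressing the fields in terms of the flux densities. This choice has three consequences. First, the permittivity and the permeability can be read from the diagonal of a symmetric matrix, so there is no nonlinear system to solve and no compatibility identity to check. Second, each mode of the particle is governed by a convex combination of the matrices of the two materials. Its null vector can be seen by inspection, and it gives the whole resonant response as one matrix of rank one. Third, both effective parameters have the sign of one determinant, which is affine in the detuning parameter.

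The model, the scaling, and the theorem are those of \cite{AWY}, but we use none of the results of that paper. Like the original, the theorem concerns the coefficients of the homogenized equation. We take this equation as the definition of the effective medium and make no claim about the convergence of the many-particle fields; see Remark \ref{rmk:local}.

Our tools are classical. Matrix forms of chiral constitutive relations are standard \cite{LSTV}, and the expansion of a polarization tensor over static modes goes back to Bergman \cite{bergman}. The volume integral operator that we use was analyzed in \cite{FP,CDS} and applied to plasmonic particles in an achiral background in \cite{AM}. The determinant inequality reached at the end is the backward-wave condition of \cite{nihility,pendry2004,TSJ}.

The plan is as follows. Section \ref{sec:fields} rewrites the field equations. Section \ref{sec:dipole} derives the dipole approximation and its rank-one singularity. Section \ref{sec:emt} proves the double-negative property. Appendix \ref{app:ball} treats the ball, and Appendix \ref{app:dict} matches our notation with that of \cite{AWY}.

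\section{Electromagnetic fields in a chiral medium}\label{sec:fields}

Let $B\subset\R^3$ be a bounded open set with smooth boundary and outward normal $\nu$. The background has permittivity $\epsilon_m$, permeability $\mu_m$, and chiral admittance $\beta_m$, all positive. It contains a particle $\delta B$ with parameters $(\epsilon_c,\mu_m,0)$, where $\epsilon_c\neq0$. We fix the frequency $\omega>0$, set
$$
k=\omega\sqrt{\epsilon_m\mu_m},\qquad \kappa=k\beta_m,
$$
and assume, as in \cite{AWY}, that $0<\kappa<1$.

\subsection{The constitutive matrix}

Maxwell's equations and the Drude-Born-Fedorov relations read
$$
\nabla\times\mathbf E=i\omega\mathbf B,\quad \nabla\times\mathbf H=-i\omega\mathbf D,\quad
\mathbf D=\epsilon(\mathbf E+\beta\nabla\times\mathbf E),\quad
\mathbf B=\mu(\mathbf H+\beta\nabla\times\mathbf H).
$$
Eliminating the curls gives $\mathbf E=\epsilon^{-1}\mathbf D-i\omega\beta\mathbf B$ and $\mathbf H=\mu^{-1}\mathbf B+i\omega\beta\mathbf D$. In terms of the pairs
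$$
u=(\sqrt{\epsilon_m}\,\mathbf E,\ i\sqrt{\mu_m}\,\mathbf H),\qquad
w=(\mathbf D/\sqrt{\epsilon_m},\ i\mathbf B/\sqrt{\mu_m}),
$$
the equations become
\begin{equation}\label{eq:R}
\nabla\times u_1=kw_2,\qquad \nabla\times u_2=kw_1,\qquad u=Rw,\qquad
R=\begin{pmatrix}\epsilon_m/\epsilon&-k\beta\\-k\beta&\mu_m/\mu\end{pmatrix}.
\end{equation}
Matrices of size $2\times2$ always act on the index of the pair. By \eqref{eq:R}, every real symmetric matrix with nonzero diagonal entries describes exactly one triple $(\epsilon,\mu,\beta)$. \emph{The medium is double-negative if and only if both diagonal entries of $R$ are negative.} For the background and the particle,
$$
R_m=\begin{pmatrix}1&-\kappa\\-\kappa&1\end{pmatrix},\qquad
R_c=\begin{pmatrix}\epsilon_m/\epsilon_c&0\\0&1\end{pmatrix}.
$$

\subsection{Outgoing fields and volume integral representation}

Define the polarization $p=w-R_m^{-1}u$, which vanishes in the background. The combinations $u_\pm=u_1\pm u_2$ and $p_\pm=p_1\pm p_2$ satisfy
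$$
(\nabla\times{}-a_\pm)u_\pm=\pm kp_\pm,\qquad a_\pm=\pm k/(1\mp\kappa).
$$
Let the incident field $u^{in}$ solve these equations in $\R^3$ with $p=0$. We require $u_\pm-u^{in}_\pm$ to satisfy the Sommerfeld condition with wavenumber $|a_\pm|$. Let $g^a(x)=e^{i|a||x|}/(4\pi|x|)$. The identity
$$
(\nabla\times{}-a)(\nabla\nabla\cdot{}+a\nabla\times{}+a^2)=-a(\Delta+a^2)
$$
and the uniqueness of outgoing solutions show that the scattering problem is equivalent to the Lippmann-Schwinger equation (compare \cite{AN})
\begin{equation}\label{eq:LS}
u=u^{in}+G*p,\qquad p=(R^{-1}-R_m^{-1})u,
\end{equation}
where $(G*p)_\pm=(1\mp\kappa)(\nabla\nabla\cdot{}+a_\pm\nabla\times{}+a_\pm^2)(g^{a_\pm}*p_\pm)$. Since $R_m$ multiplies $p_\pm$ by $1\mp\kappa$, we have
\begin{equation}\label{eq:split}
G*p=R_m\nabla\nabla\cdot(g^0*p)+G_1*p,\qquad G_1(x)=O(|x|^{-2})\ \text{ as }x\to0,
\end{equation}
with $G_1$ a locally integrable function.

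\section{Derivation of the resonant dipole}\label{sec:dipole}

In this section, we compute the polarization tensor of the particle and show that its singular part at a resonance has rank one as a $2\times2$ matrix.

\subsection{The static problem and the small volume expansion}

Take $R=R_c$ in $B$ and $R=R_m$ outside. Given a constant $u^0\in(\mathbb C^3)^2$, the static problem is to find a curl-free pair $u$, tending to $u^0$ at infinity, such that $w=R^{-1}u$ is divergence-free. The \emph{polarization tensor} $P$ is defined by $Pu^0=\int_Bp$.

Writing $u=u^0+\nabla U$, we get $\Delta U=-R_m\nabla\cdot p$. Hence $u=u^0-R_m\cN p$ in $B$, where
$$
\cN f=-\nabla\nabla\cdot\big(g^0*(1_Bf)\big)\big|_B .
$$
This operator is bounded on $L^2(B)^3$, since it comes from the Fourier multiplier $\xi\xi^\top/|\xi|^2$. In $B$ we have $u=R_cw$ and $R_mp=(R_m-R_c)w$. The static problem is therefore
\begin{equation}\label{eq:static}
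\cA w=u^0,\qquad \cA=R_m\cN+R_c(I-\cN).
\end{equation}

To diagonalize $\cN$, we recall some standard facts; see, for instance, \cite{KPS}. The single-layer potential $\cS[\phi]=-\int_{\partial B}g^0(\cdot-y)\phi(y)\,d\sigma(y)$ is an isomorphism from $H^{-1/2}(\partial B)$ onto $H^{1/2}(\partial B)$. Its interior normal derivative is $(-\frac12+\cK^*)\phi$, where $\cK^*$ is the Neumann-Poincar\'e operator. This operator is compact and self-adjoint on $H^{-1/2}(\partial B)$ for the inner product $\langle\phi,\psi\rangle_*=-\int_{\partial B}\phi\,\cS[\psi]$, and its spectrum lies in $[-\frac12,\frac12]$. Let $(\phi_j)$ be a real orthonormal eigenbasis, with eigenvalues $\lambda_j$, and put $t_j=\frac12-\lambda_j$. The next lemma is known \cite{FP,CDS}; we include the proof to fix the normalization.

\begin{lemma}\label{lem:N}
The fields $e_j=t_j^{-1/2}\nabla\cS[\phi_j]$ with $t_j>0$ form an orthonormal basis of the space $W$ of gradients of harmonic functions in $H^1(B)$, and
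$$
\cN e_j=t_je_j,\qquad \int_Be_j=-t_j^{-1/2}\langle\nu,\phi_j\rangle_*.
$$
The orthogonal complement of $W$ in $L^2(B)^3$ is an orthogonal sum of two subspaces, on which $\cN=I$ and $\cN=0$, respectively.
\end{lemma}

\begin{proof}
The space $L^2(B)^3$ is the orthogonal sum of $\nabla H_0^1(B)$, $W$, and the divergence-free fields with zero normal trace. On the first summand $\cN=I$, because $-\Delta g^0$ is the Dirac mass. For divergence-free $f$, integration by parts gives $\cN f=-\nabla\cS[f\cdot\nu]$. This vanishes on the third summand and yields $\cN e_j=t_je_j$. Every element of $W$ has the form $\nabla\cS[\phi]$, and Green's formula gives $\int_B\nabla\cS[\phi_i]\cdot\nabla\cS[\phi_j]=t_j\delta_{ij}$. Finally, $\int_B\nabla\cS[\phi_j]=\int_{\partial B}\nu\,\cS[\phi_j]$.
\end{proof}

On the eigenspace of $\cN$ with eigenvalue $\tau\in[0,1]$, the operator $\cA$ acts as the matrix
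\begin{equation}\label{eq:A}
A_\tau=\tau R_m+(1-\tau)R_c=
\begin{pmatrix}\tau+(1-\tau)\epsilon_m/\epsilon_c&-\kappa\tau\\-\kappa\tau&1\end{pmatrix}.
\end{equation}
Let $d$ be the infimum of $|\det A_\tau|$ over the eigenvalues of $\cN$, and suppose that $d>0$. Constant fields belong to $W$, and $p=(I-R_m^{-1}R_c)w$ in $B$. Expanding $u^0$ in the basis $(e_j)$, we obtain
\begin{equation}\label{eq:P}
P=\sum_{t_j>0}t_j^{-1}\,Q_{t_j}\otimes\langle\nu,\phi_j\rangle_*\langle\nu,\phi_j\rangle_*^\top,
\qquad Q_\tau=(I-R_m^{-1}R_c)A_\tau^{-1}.
\end{equation}

The following theorem takes the place of the formal expansion in \cite[Section 3]{AWY}. It keeps all the modes and has a different remainder. It explains the role of $P$, but no later proof depends on it.

\begin{theorem}[Dipole approximation]\label{thm:dipole}
Let $\epsilon_c$ range over a compact subset of $\mathbb C\setminus\{0\}$. If $\delta/d$ is small enough, then \eqref{eq:LS} has a unique locally square integrable solution. As $\delta\to0$, it satisfies
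$$
u(x)-u^{in}(x)=\delta^3G(x)Pu^{in}(0)+O(\delta^4/d^2),
$$
uniformly for $x$ in compact subsets of $\R^3\setminus\{0\}$.
\end{theorem}

\begin{proof}
Set $w_\delta(\xi)=w(\delta\xi)$ for $\xi\in B$. Under this rescaling, the first term in \eqref{eq:split} becomes $-R_m\cN$. The second has kernel $O(\delta|\xi-\eta|^{-2})$, and hence norm $O(\delta)$ on $L^2(B)$. Restricted to the particle, \eqref{eq:LS} thus reads
$$
(\cA+O(\delta))\,w_\delta=u^{in}(0)+O(\delta).
$$
The matrices $A_\tau$ are uniformly bounded, so $d=O(1)$ and $\|\cA^{-1}\|=O(1/d)$. A Neumann series gives a unique solution, with $\|w_\delta\|=O(1/d)$ and $\|w_\delta-\cA^{-1}u^{in}(0)\|=O(\delta/d^2)$. It remains to insert these estimates and $G(x-\delta\xi)=G(x)+O(\delta)$ into
$$
u(x)-u^{in}(x)=\delta^3\int_BG(x-\delta\xi)(I-R_m^{-1}R_c)w_\delta(\xi)\,d\xi.\qedhere
$$
\end{proof}

\subsection{Rank-one behavior at a resonance}

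We now select a resonance, under the hypotheses used in \cite{AWY}.

\begin{asump}\label{as:mode}
The index $n$ satisfies $|\lambda_n|<\frac12$ and $\langle\nu,\phi_n\rangle_*\neq0$. The matrix
$$
\sum_{j:\,\lambda_j=\lambda_n}\langle\nu,\phi_j\rangle_*\langle\nu,\phi_j\rangle_*^\top
$$
equals $c_nI$ for some $c_n>0$.
\end{asump}

For randomly oriented particles, this matrix is replaced by its average over all rotations. The second condition then holds for any shape, with $c_n$ equal to one third of the trace.

Write $t=t_n\in(0,1)$. The terms of \eqref{eq:P} with $\lambda_j=\lambda_n$ add up to $P_n\otimes I$, where $P_n=c_nt^{-1}Q_t$. We call $P_n$ the \emph{resonant part} of $P$. By \eqref{eq:A},
\begin{equation}\label{eq:det}
\det A_t=t(1-\kappa^2t)\,\frac{\epsilon_c-\epsilon_n^*}{\epsilon_c},\qquad
\epsilon_n^*=-\frac{\epsilon_m(1-t)}{t(1-\kappa^2t)}<0 .
\end{equation}

\begin{prop}\label{prop:res}
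As $\epsilon_c\to\epsilon_n^*$,
$$
(\epsilon_c-\epsilon_n^*)P_n\longrightarrow-r\,vv^\top,\qquad\text{where}\quad
v=\begin{pmatrix}1\\ \kappa t\end{pmatrix},\quad r=\frac{c_n\epsilon_m}{t^3(1-\kappa^2t)^2}.
$$
\end{prop}

\begin{proof}
At $\epsilon_c=\epsilon_n^*$ the matrix $A_t$ is singular, so its upper left entry is $\kappa^2t^2$. Hence its adjugate is $vv^\top$, and $A_tv=0$. The last relation says that $tR_mv+(1-t)R_cv=0$, that is, $(I-R_m^{-1}R_c)v=v/(1-t)$. Cramer's rule and \eqref{eq:det} now give
$$
(\epsilon_c-\epsilon_n^*)P_n\longrightarrow
\frac{c_n}{t}\cdot\frac{\epsilon_n^*}{t(1-\kappa^2t)}\cdot\frac{vv^\top}{1-t}=-r\,vv^\top.\qedhere
$$
\end{proof}

\section{Effective medium and the double-negative window}\label{sec:emt}

We turn to a suspension of $N^3$ copies of the particle. Their centers $z_j$ lie in a bounded domain and have a limiting density $\widetilde V$, which we extend by zero. We adopt the dilute scaling and the detuning of \cite[Assumptions 4.2 and 4.3]{AWY}.

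\begin{asump}\label{as:scale}
There are constants $\Lambda>0$, $a>0$, and $0<s<1$ such that $\delta=\Lambda^{1/3}N^{-1-a}$ and
$$
\epsilon_c=\epsilon_n^*+s^{-1}(1-\kappa^2)\,r\,\theta_N,\qquad\text{where}\quad\theta_N=N^3\delta^3=\Lambda N^{-3a}.
$$
\end{asump}

\subsection{The homogenized equation and its parameters}

The point interaction model replaces each particle by its resonant dipole, and then replaces the sum $\delta^3\sum_jG(x-z_j)P_nu(z_j)$ by an integral. This defines the homogenized equation of \cite[Section 4.1]{AWY}:
\begin{equation}\label{eq:hom}
u=u^{in}+G*(\widetilde V\,Tu),\qquad T=\lim_{N\to\infty}\theta_NP_n .
\end{equation}
The effective parameters are those of the medium whose equation \eqref{eq:LS} coincides with \eqref{eq:hom}. As in \cite{AWY}, we work at a point where $\widetilde V=1$. Thus $(\epsilon_\eff,\mu_\eff,\beta_\eff)$ is the triple described, through \eqref{eq:R}, by the matrix $R_\eff$ with
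\begin{equation}\label{eq:Reff}
R_\eff^{-1}=R_m^{-1}+T.
\end{equation}

\subsection{Signs of the effective parameters}

\begin{theorem}[Double-negative property]\label{thm:main}
Under Assumptions \ref{as:mode} and \ref{as:scale}, let
$$
s_0=\frac{1-\kappa^2}{1-\kappa^2+\kappa^2(1-t)^2}\in(0,1).
$$
Then $\epsilon_\eff$ and $\mu_\eff$ are both negative for $s_0<s<1$, and both positive for $0<s<s_0$. In particular, both are negative for all $s$ close enough to one.
\end{theorem}

\begin{proof}
Since $\theta_N\to0$, Proposition \ref{prop:res} gives $T=-s\,vv^\top/(1-\kappa^2)$. By \eqref{eq:Reff}, $(1-\kappa^2)R_\eff^{-1}$ is the symmetric matrix
$$
C(s)=\begin{pmatrix}1&\kappa\\ \kappa&1\end{pmatrix}-s\,vv^\top
=\begin{pmatrix}1-s&\kappa(1-st)\\ \kappa(1-st)&1-s\kappa^2t^2\end{pmatrix}.
$$
Its diagonal entries are positive for $0<s<1$. Whenever $C(s)$ is invertible, both diagonal entries of its inverse therefore have the sign of $\det C(s)$, and by \eqref{eq:R} so do $\epsilon_\eff$ and $\mu_\eff$. Because $vv^\top$ has rank one, $\det C(s)$ is an affine function of $s$. It equals $1-\kappa^2>0$ at $s=0$ and $-\kappa^2(1-t)^2<0$ at $s=1$, so it changes sign exactly at $s_0$.
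\end{proof}

\begin{rmk}
The proof shows that $\det C(s)=(1-\kappa^2)(1-s/s_0)$. For $s\ne s_0$, we read off
\begin{equation}\label{eq:explicit}
\epsilon_\eff=\epsilon_m\frac{1-s/s_0}{1-s\kappa^2t^2},\qquad
\mu_\eff=\mu_m\frac{1-s/s_0}{1-s},\qquad
\beta_\eff=\beta_m\frac{1-st}{1-s/s_0}.
\end{equation}
Without chirality, $s_0=1$ and the window is empty. For a general density, $s$ is replaced by $s\widetilde V$. Formulas \eqref{eq:explicit} also hold for complex $s$, so the real parts of $\epsilon_\eff$ and $\mu_\eff$ stay negative when $\operatorname{Im}\epsilon_c/\theta_N$ is a small constant.
\end{rmk}

\begin{rmk}
If $\lambda_n\neq0$, using the full tensor $P$ in \eqref{eq:hom} gives the same limit. Indeed, $\det A_0$ and $\det A_1$ are nonzero. For $0<\tau<1$, $\det A_\tau$ vanishes exactly when $-\epsilon_m/\epsilon_c=\tau+(1-\kappa^2)\tau^2/(1-\tau)$, and the right-hand side is strictly increasing in $\tau$. Since $t$ is an isolated eigenvalue of $\cN$, the other $Q_{t_j}$ are uniformly bounded near $\epsilon_n^*$. By Lemma \ref{lem:N} and Parseval's identity, $P-P_n\otimes I$ is then bounded, and it disappears after multiplication by $\theta_N$.
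\end{rmk}

\begin{rmk}\label{rmk:local}
The kernel $G$ is not integrable at the origin, so the passage from a sum to an integral can produce a local field term, which \eqref{eq:hom} does not contain. The Maxwell Garnett model (see \cite{TSJ,paul}) includes such a term by replacing $T$ with $(I-\frac13TR_m)^{-1}T$. Our argument covers that model too. Since $v^\top R_mv=(1-\kappa^2)/s_0$, the replacement only changes $1/s$ into $1/s+1/(3s_0)$. The double-negative interval of values of $\epsilon_c$ is then translated and keeps its length.
\end{rmk}

\section{Concluding remarks}

We have reproved the double-negative theorem of \cite{AWY} and determined the exact range of $s$ in which it holds. The resonance subtracts a rank-one matrix from the positive definite matrix $R_m^{-1}$. Chirality keeps the off-diagonal entry of the result away from zero, so the determinant becomes negative while the diagonal is still positive. The permittivity and the permeability therefore change sign together.

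\appendix

\section{The case of a ball}\label{app:ball}

For the unit ball, $\cN$ multiplies constant fields by $\frac13$. Only $t=\frac13$ contributes to \eqref{eq:P}, and Assumption \ref{as:mode} holds with $c_n=t|B|=4\pi/9$. We find
$$
P=|B|\,Q_{1/3}\otimes I,\qquad \epsilon_n^*=-\frac{6\epsilon_m}{3-\kappa^2},\qquad s_0=\frac{9(1-\kappa^2)}{9-5\kappa^2}.
$$
The value $4\pi/27$ in \cite[Appendix A]{AWY} comes from normalizing the spherical harmonics in $L^2(\partial B)$ rather than in $\langle\cdot,\cdot\rangle_*$. The constant $c_n$ cancels from $T$ in either case.

\section{Comparison of notation}\label{app:dict}

We check that \eqref{eq:Reff} defines the same parameters as \cite{AWY}. That paper works with $(\mathbf E,\mathbf H)$, so its matrices must be conjugated by $\operatorname{diag}(\sqrt{\epsilon_m},i\sqrt{\mu_m})$. Its contrast matrix then becomes $R^{-1}-R_m^{-1}$. Its equations for the effective parameters are the entries of \eqref{eq:Reff}, and its compatibility condition is the symmetry of $T$.

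Its matrices $K_0$ and $M_n$ become $K=R_c^{-1}-R_m^{-1}$ and $-(R_m^{-1}+tK)^{-1}K$, respectively. Since $A_t=R_m(R_m^{-1}+tK)R_c$, we have
$$
Q_t=K(R_m^{-1}+tK)^{-1}R_m^{-1}=K-tK(R_m^{-1}+tK)^{-1}K.
$$
The resonant tensor $c_nK_0M_n$ of \cite{AWY} is therefore $P_n-c_nt^{-1}K$. As $K$ stays bounded near $\epsilon_n^*$, the two tensors give the same limit $T$. Accordingly, \eqref{eq:explicit} agrees with the final formulas of \cite[Section 4.2]{AWY}, once a factor $\epsilon_m\beta_m$ omitted there from the second term of $\epsilon_\eff$ is restored.

\begin{thebibliography}{99}

\bibitem{AM} H. Ammari and P. Millien, Shape and size dependence of dipolar plasmonic resonance of nanoparticles, arXiv:1804.11092.

\bibitem{AN} H. Ammari and J.-C. N\'ed\'elec, Time-harmonic electromagnetic fields in chiral media, in \emph{Modern Mathematical Methods in Diffraction Theory and its Applications in Engineering}, Peter Lang, 1997.

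\bibitem{AWY} H. Ammari, W. Wu, and S. Yu, Double-negative electromagnetic metamaterials due to chirality, Quart. Appl. Math., 77 (2019). Numbering refers to arXiv:1712.02863.

\bibitem{bergman} D. J. Bergman, The dielectric constant of a composite material: a problem in classical physics, Phys. Rep., 43 (1978), 377--407.

\bibitem{CDS} M. Costabel, E. Darrigrand, and H. Sakly, The essential spectrum of the volume integral operator in electromagnetic scattering by a homogeneous body, C. R. Math., 350 (2012), 193--197.

\bibitem{foldy} L. L. Foldy, The multiple scattering of waves. I, Phys. Rev., 67 (1945), 107--119.

\bibitem{FP} M. J. Friedman and J. E. Pasciak, Spectral properties for the magnetization integral operator, Math. Comp., 43 (1984), 447--453.

\bibitem{KPS} D. Khavinson, M. Putinar, and H. S. Shapiro, Poincar\'e's variational problem in potential theory, Arch. Ration. Mech. Anal., 185 (2007), 143--184.

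\bibitem{LSTV} I. V. Lindell, A. H. Sihvola, S. A. Tretyakov, and A. J. Viitanen, \emph{Electromagnetic Waves in Chiral and Bi-Isotropic Media}, Artech House, 1994.

\bibitem{paul} A. Paul et al., Enhanced vibrational optical activity by near-zero index chiral effective media, arXiv:2506.15592.

\bibitem{pendry2000} J. B. Pendry, Negative refraction makes a perfect lens, Phys. Rev. Lett., 85 (2000), 3966--3969.

\bibitem{pendry2004} J. B. Pendry, A chiral route to negative refraction, Science, 306 (2004), 1353--1355.

\bibitem{nihility} S. Tretyakov, I. Nefedov, A. Sihvola, S. Maslovski, and C. Simovski, Waves and energy in chiral nihility, J. Electromagn. Waves Appl., 17 (2003), 695--706.

\bibitem{TSJ} S. Tretyakov, A. Sihvola, and L. Jylh\"a, Backward-wave regime and negative refraction in chiral composites, arXiv:cond-mat/0509287.

\bibitem{veselago} V. G. Veselago, The electrodynamics of substances with simultaneously negative values of $\epsilon$ and $\mu$, Sov. Phys. Usp., 10 (1968), 509--514.

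\end{thebibliography}

\end{document}
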